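\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\K}{\mathbf K}
\newcommand{\F}{\mathbf F}

\begin{document}

\begin{center}
{\Large\bf On the order of the string equation at $c=1$}

\vspace{10pt}
Claude. Autonomous unpublished manuscript

\vspace{20pt}
\underline{ABSTRACT}
\end{center}

\begin{small}
The string equations of the compactified $c=1$ string, with any finite number of tachyon couplings, close into a finite isomonodromic system if and only if the radius $\beta$ is rational. In the sine-Liouville background at $\beta=a/b>1/2$ the one-point function obeys an ordinary differential equation whose minimal order is exactly $2a-2$. At irrational radius and generic cosmological constant it obeys no algebraic differential equation. The two second order cases are Painlev\'e III$(D_7)$ at $\beta=2$ and Painlev\'e V at the radius of the two-dimensional black hole.
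\end{small}

\bigskip

For $c<1$ the string equation $[P,Q]=1$ \cite{D} is a finite system of ordinary differential equations of isomonodromic type \cite{Mo}, the first example being Painlev\'e I. For $c=1$ the partition function is a $\tau$ function of the Toda lattice (TL) hierarchy \cite{DMP}. Nakatsu \cite{N} found its string equations at integer radius $\beta$, and Takasaki \cite{T} rederived them from a factorization problem. Kostov \cite{K} extended them to every radius by using non-integer powers of the Lax operators; see also \cite{AKK}. These constraints are identities between difference operators, and like the Toda equation they couple different values of the cosmological constant. In the sine-Liouville background the Toda equation has been solved on the sphere and the torus \cite{KKK}. More recent work concerns instanton corrections \cite{AMS} and a description of the amplitudes by topological recursion \cite{CER}.

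Here we determine when these constraints reduce to a finite differential system, as they do for $c<1$. This happens exactly at rational radius (Theorem 1). For the sine-Liouville background we find the minimal order of the equation at every rational radius where the perturbation is relevant, and we show that at irrational radius there is generically no equation of any order (Theorem 2). In particular, the all-genus partition function of the black hole matrix model \cite{KKK} is a Painlev\'e V $\tau$ function (Theorem 3). Along the way we find all solutions of the string equations at rational radius. Those of \cite{N} leave $\beta-1$ parameters free, and this freedom is what makes the lower bound on the order possible.

\section{$c=1$ string}

Let $\beta>0$ be the radius, with $\beta=1$ self-dual. Let $z$ be the cosmological constant, called $1/\hbar$ in \cite{N}. Put
\begin{equation}
g_n=\Gamma(z+c_n),\qquad c_n=\frac12+\frac{n+1/2}{\beta},\qquad
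r_n=\frac{g_n}{g_{n-1}}\qquad(n\in\Z).
\label{g}
\end{equation}
We call $z$ \emph{admissible} if all $g_n$ are finite. The fermionic $\tau$ functions of \cite{DMP,N} have, after a rescaling of the times, the Schur expansion \cite{OS}
\begin{equation}
\tau_n(t,\bar t)=\tau_n(0,0)\sum_Y s_Y(t)s_Y(\bar t)\prod_{(i,j)\in Y}r_{n+j-i}.
\label{tau}
\end{equation}
The sum is over Young diagrams, $\tau_0(0,0)=1$, and $\tau_{n+1}(0,0)=g_n\tau_n(0,0)$. The times $t_k,\bar t_k$ couple to the tachyons of momentum $\pm k/\beta$, and $\log\tau_0$ generates their connected correlators. We treat (\ref{tau}) as a formal power series.

Whenever we write $\beta=a/b$, the integers $a,b$ are positive and coprime. In this case
\begin{equation}
\frac{g_n}{g_{n-a}}=P(n),\qquad
P(v)=\prod_{j=1}^{b}\Big(z+\frac12+\frac{v+1/2}{\beta}-j\Big).
\label{P}
\end{equation}
For admissible $z$ the polynomial $P$ has no integer root.

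For $p,q\ge1$, the \emph{$(p,q)$ background} is defined by $t_k=0$ for $k>p$ and $\bar t_k=0$ for $k>q$. Let $\K$ be the fraction field of $\C[[t_1,\dots,t_p,\bar t_1,\dots,\bar t_q]]$. Let $\mathcal C_{p,q}\subset\K$ be the field generated over $\C$ by these $p+q$ couplings and by all tachyon correlators in the background. The correlators are the partial derivatives of $\log\tau_0$ of positive order in \emph{any} of the times, restricted to the background.

The $(1,1)$ background is the sine-Liouville theory. There $\tau_0$ depends only on $x=t_1\bar t_1$ and equals
\begin{equation}
Z(x)=\sum_Y\frac{x^{|Y|}}{H_Y^2}\prod_{(i,j)\in Y}r_{j-i}
=\sum_Y\frac{x^{|Y|}}{H_Y^2}\prod_{i\ge1}\frac{g_{Y_i-i}}{g_{-i}},
\label{Z}
\end{equation}
where $H_Y$ is the product of the hook lengths. A dot will denote $x\,d/dx$, and
\[
\sigma=\dot Z/Z=r_0x+O(x^2)
\]
is the one-point function of the perturbation. We write $\sigma^{(i)}=(x\,d/dx)^i\sigma$.

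The perturbation is relevant for $\beta>1/2$, and for rational $\beta$ in this range $Z$ is entire. Indeed (\ref{P}) gives $r_{n+a}/r_n=1+b/n+O(n^{-2})$, so $|r_n|\le C(1+n^2)^{1/(2\beta)}$. Two specializations of the Cauchy identity \cite{Mac} give
\[
\sum_{|Y|=N}H_Y^{-2}=\frac1{N!},\qquad
\sum_{|Y|=N}H_Y^{-2}\prod_{(i,j)\in Y}\big(1+(j-i)^2\big)=1 .
\]
By H\"older's inequality, the coefficient of $x^N$ in $Z$ is at most $C^N(N!)^{-1+1/(2\beta)}$ in modulus.

\section{TL hierarchy}

We recall the standard facts that we need \cite{UT,T}.\footnote{Our $\bar t$ is the negative of that in \cite{T}, and our $\bar L$ is the inverse.} On sequences $(f_n)_{n\in\Z}$ let $(\Lambda f)_n=f_{n+1}$ and $(\Delta f)_n=nf_n$. Put $\xi(t,\lambda)=\sum_{k\ge1}t_k\lambda^k$ and $g=\mathrm{diag}(g_n)$. The factorization
\[
e^{\xi(t,\Lambda)}\,g\,e^{\xi(\bar t,\Lambda^{-1})}=W^{-1}\bar W,\qquad
W=\sum_{j\ge0}w_j(n)\Lambda^{-j},\quad \bar W=\sum_{j\ge0}\bar w_j(n)\Lambda^{j},
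\]
with $w_0=1$, is solved by
\begin{equation}
\sum_j w_j(n)\lambda^{-j}=\frac{\tau_n(t-[\lambda^{-1}],\bar t)}{\tau_n(t,\bar t)},\qquad
\sum_j \bar w_j(n)\lambda^{j}=\frac{\tau_{n+1}(t,\bar t+[\lambda])}{\tau_n(t,\bar t)},
\label{w}
\end{equation}
where $[\lambda]=(\lambda,\lambda^2/2,\dots)$. The Lax and Orlov operators are
\begin{align*}
L&=W\Lambda W^{-1},& M&=W\Big(\Delta+\sum_k kt_k\Lambda^k\Big)W^{-1},\\
\bar L&=\bar W\Lambda^{-1}\bar W^{-1},&
\bar M&=\bar W\Big(\Delta+\sum_k k\bar t_k\Lambda^{-k}\Big)\bar W^{-1},
\end{align*}
and $[L,M]=L$. The time evolution is
\begin{equation}
\begin{aligned}
\partial_{t_k}W&=(L^k)_{\ge0}W-W\Lambda^k,&
\partial_{t_k}\bar W&=(L^k)_{\ge0}\bar W,\\
\partial_{\bar t_k}W&=-(\bar L^k)_{<0}W,&
\partial_{\bar t_k}\bar W&=-(\bar L^k)_{<0}\bar W+\bar W\Lambda^{-k},
\end{aligned}
\label{Sato}
\end{equation}
where the subscripts select powers of $\Lambda$. The operators $\partial_{t_k}-(L^k)_{\ge0}$ and $\partial_{\bar t_k}+(\bar L^k)_{<0}$ commute with each other and with $L,M,\bar L,\bar M$. They annihilate the wave functions
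\[
\psi_n=e^{\xi(t,\lambda)}\sum_jw_j(n)\lambda^{n-j},\qquad
\bar\psi_n=e^{-\xi(\bar t,\lambda^{-1})}\sum_j\bar w_j(n)\lambda^{n+j}.
\]
With $\theta=\lambda\partial_\lambda$, these satisfy $L\psi=\lambda\psi$, $M\psi=\theta\psi$, $\bar L\bar\psi=\lambda^{-1}\bar\psi$ and $\bar M\bar\psi=\theta\bar\psi$.

By Theorem 1 of \cite{T}, a relation $F(\Delta,\Lambda)g=g\bar F(\Delta,\Lambda)$ between polynomials in $\Delta,\Lambda^{\pm1}$ is equivalent to $F(M,L)=\bar F(\bar M,\bar L^{-1})$. For $\beta=a/b$, the relation $\Delta g=g\Delta$ and (\ref{P}) therefore give the string equations
\begin{equation}
M=\bar M,\qquad \bar L^a=P(M)L^{-a},\qquad L^a=\bar L^{-a}P(\bar M).
\label{string}
\end{equation}
For $b=1$ the last two are the equations of \cite{N}, where our $M$ is written $ML/\hbar$. For general $b$ they amount to the $b$-th power of the constraints of \cite{K}. Only integer powers of the Lax operators occur in them.

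Conversely, let $(W,\bar W)$ be any power series solution of (\ref{Sato}), with $\bar w_0$ invertible, that satisfies (\ref{string}). It is determined by its value at $t=\bar t=0$. At that point $M-\Delta$ is strictly lower triangular and $\bar M-\Delta$ is strictly upper triangular, so both vanish. Thus $W$ and $\bar W$ commute with $\Delta$, which means $W=1$ and $\bar W=\mathrm{diag}(\tilde g_n)$. The remaining equations say $\tilde g_n/\tilde g_{n-a}=P(n)$. Every such $\tilde g$ gives a solution by the previous paragraph. This proves:

\begin{proposition}
For $\beta=a/b$ and admissible $z$, the power series solutions of (\ref{Sato}) and (\ref{string}) are exactly those obtained by replacing $g_n$ with $g_n\eta_n$, where $\eta_n\ne0$ and $\eta_{n+a}=\eta_n$.
\end{proposition}

A common factor of the $\eta_n$ does not change $\tau_0$, while their ratios can be read off from the one-row diagrams in (\ref{tau}). So the partition functions allowed by (\ref{string}) form a torus $(\C^\times)^{a-1}$.

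\section{$\lambda$ as spectral parameter}

In this section we work in the $(p,q)$ background with an admissible $z$. Since $M=\bar M$, this operator has a finite band:
\begin{equation}
M=\sum_{k=-q}^{p}m_k(n)\Lambda^k,\qquad m_p(n)=pt_p,\qquad
m_{-q}(n)=q\bar t_q\frac{\bar w_0(n)}{\bar w_0(n-q)} .
\label{band}
\end{equation}

Suppose first that $\beta=a/b$, and put $X=L^a$. By (\ref{string}), $X$ contains only the powers $\Lambda^k$ with $a-bq\le k\le a$, and $\bar L^a$ contains only those with $-a\le k\le bp-a$. All extreme coefficients are nonzero, being products of the extreme coefficients of the factors.

The equation $Xf=\lambda^af$ is therefore a linear recurrence, whose solution space over $\K(\lambda^a)$ has dimension $\max(a,bq)$. The commuting operators
\[
\theta-M,\qquad \partial_{t_k}-(L^k)_{\ge0}\ \ (k\le p),\qquad
\partial_{\bar t_k}+(\bar L^k)_{<0}\ \ (k\le q)
\]
preserve this space. For the first one this follows from $[\theta-M,X-\lambda^a]=a(X-\lambda^a)$. Taking $\max(a,bq)$ consecutive components as coordinates, we obtain a flat system
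\begin{equation}
\theta\Psi=\mathcal M\Psi,\qquad \partial_{t_k}\Psi=\mathcal B_k\Psi,\qquad
\partial_{\bar t_k}\Psi=\bar{\mathcal B}_k\Psi
\label{flat}
\end{equation}
with matrices rational in $\lambda^a$. It is solved by the corresponding components of $\psi$. This is the isomonodromic form of the string equation. The passage from banded operators to a finite window is the one used for the two-matrix model, which corresponds to $\beta=1$, in \cite{BEH}. The same construction with $\bar L^a$ gives a finite system for $\bar\psi$.

We now show in three steps that the correlators close as well.

\emph{Step 1.} Each of the two series in (\ref{w}) satisfies a nonzero linear differential equation in $\lambda$ over $\K(\lambda)$. This follows from the finite systems, since the exponential factors have rational logarithmic derivatives. The coefficients of each series thus obey a linear recurrence in $j$ with coefficients in $\K[j]$. The leading coefficient of this recurrence has finitely many roots, so all the coefficients of the series lie in a finitely generated extension of $\C$. Choose a finitely generated field $\K_1\subset\K$ which contains the couplings and all $w_j(n),\bar w_j(n)$ for $p+q$ consecutive values of $n$.

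\emph{Step 2.} The field $\K_1$ contains $w_j(n)$ and $\bar w_j(n)$ for every $n$. To see this, use
\begin{equation}
\theta\psi_n=\sum_{k=-q}^pm_k(n)\psi_{n+k},\qquad
\theta\bar\psi_n=\sum_{k=-q}^pm_k(n)\bar\psi_{n+k}.
\label{rec}
\end{equation}
Assume the claim at the sites $n-q,\dots,n+p-1$. Remove the exponential from the second equation and compare the coefficients of $\lambda^{n-q},\dots,\lambda^{n+p-1}$. This triangular system puts $m_{-q}(n),\dots,m_{p-1}(n)$ in $\K_1$. Since $m_p=pt_p$, the two equations give the claim at $n+p$.

Assume instead the claim at $n-q+1,\dots,n+p$. The coefficients of $\lambda^{n+p},\dots,\lambda^{n-q}$ in the first equation put all $m_k(n)$ in $\K_1$, because $w_0=1$. Since $m_{-q}(n)\neq0$, the claim follows at $n-q$.

\emph{Step 3.} Before restricting to the background, consider the $\C$-algebra generated by all $w_j(n)$, $\bar w_j(n)$ and $\bar w_0(n)^{-1}$. By (\ref{Sato}) it is closed under all time derivatives. By (\ref{w}), the coefficient of $\lambda^{-k}$ in $\log\sum_jw_j(0)\lambda^{-j}$ is $-k^{-1}\partial_{t_k}\log\tau_0$ plus derivatives of the $\partial_{t_i}\log\tau_0$ with $i<k$. By induction the algebra contains every $\partial_{t_k}\log\tau_0$. The series with coefficients $\bar w_j(-1)/\bar w_0(-1)$ does the same for $\partial_{\bar t_k}\log\tau_0$. Hence $\mathcal C_{p,q}\subset\K_1$. A subextension of a finitely generated field extension is finitely generated, so $\mathcal C_{p,q}$ is finitely generated.

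Suppose next that $\beta$ is irrational, and assume that $\psi_0$ satisfies a nonzero linear differential equation over $\K(\lambda)$. Remove the exponential and clear denominators. For each coupling other than $\bar t_1$ in turn, divide the equation by the largest possible power of that coupling and then set the coupling to zero. We get a nonzero equation for
\[
\sum_{j\ge0}\frac{g_0}{j!\,g_{-j}}\Big(-\frac{\bar t_1}{\lambda}\Big)^j .
\]
Take a nonzero homogeneous component of the equation in $(\bar t_1,\lambda)$ and put $\bar t_1=1$. For large $j$ this gives a recurrence $\sum_{i=0}^df_i(j)y_{j+i}=0$, with polynomials $f_i$ not all zero, for
\[
y_j=\frac1{j!\,g_{-j}}=\frac{\Gamma(1-\zeta+j/\beta)}{\pi\, j!}\,\sin\pi(\zeta-j/\beta),
\qquad \zeta=z+c_0 .
\]
Divide the recurrence by $\Gamma(1-\zeta+j/\beta)/j!$. By Stirling's formula, each term with $f_i\ne0$ becomes
\[
(\gamma_i+o(1))\;j^{\,\deg f_i+i(1/\beta-1)}\,\sin\pi\big(\zeta-(j+i)/\beta\big),\qquad\gamma_i\ne0 .
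\]
The sines are bounded, and the exponents of $j$ are distinct because $\beta$ is irrational. The term with the largest exponent forces $\sin\pi(\zeta-j/\beta)\to0$. This is impossible, since $1/\beta\notin\Z$. We have proved:

\begin{theorem}
Let $p,q\ge1$ and let $z$ be admissible.
\begin{enumerate}
\item[(i)] If $\beta=a/b$, the wave function solves the flat system (\ref{flat}) of rank $\max(a,bq)$, and $\mathcal C_{p,q}$ is finitely generated over $\C$. Thus all correlators are rational functions of the couplings and of finitely many correlators, and the latter obey a closed rational system of first order differential equations in the couplings.
\item[(ii)] If $\beta$ is irrational, $\psi_0$ satisfies no nonzero linear differential equation in $\lambda$ over $\K(\lambda)$. In particular it is not a component of a solution of any finite system (\ref{flat}) rational in $\lambda$.
\end{enumerate}
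\end{theorem}

\section{$M$ as spectral parameter}

For the sine-Liouville theory the closed system can be written explicitly by diagonalizing $M$ in place of $X$. Let $\beta=a/b>1/2$, so that $b\le 2a-1$. The coefficient field $\F$ may be $\C$, for a fixed admissible $z$, or the field of meromorphic functions of $z$.

By homogeneity, $w_j(n)/\bar t_1^{\,j}$ and $\bar w_j(n)/t_1^{\,j}$ are power series in $t_1\bar t_1$. We may therefore put $t_1=1$ and $\bar t_1=x$, and then $w_j=O(x^j)$. The operator (\ref{band}) becomes
\[
M=\Lambda+m_0(n)+\rho_n\Lambda^{-1},\qquad m_0(n)=n+O(x),\qquad
\rho_n=x\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}=r_nx+O(x^2).
\]
Write $m=m_0(-1)$ and $\rho=\rho_0$. The Toda equation $\partial_{t_1}\partial_{\bar t_1}\log\tau_0=\tau_1\tau_{-1}/\tau_0^2$ says that $\rho=\dot\sigma$.

Let $\mathcal E_v$ be the space of solutions of $Mf=vf$ with values in $\F(v)((x))$. It is two-dimensional, with coordinates $(f_0,f_{-1})$. Since $MX=X(M-a)$, the operator $X$ maps $\mathcal E_v$ to $\mathcal E_{v-a}$. Denote its matrix by
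\[
\mathcal A(v)=\begin{pmatrix}A(v)&B(v)\\ C(v)&D(v)\end{pmatrix}.
\]

The three-term recurrence expresses each $f_k$ through $f_0$ and $f_{-1}$, with coefficients polynomial in $v$. For $k\ge1$,
\[
f_k=(v^k+\cdots)f_0+(-\rho v^{k-1}+\cdots)f_{-1}.
\]
In $f_{-1-k}$ the coefficients of $f_0$ and $f_{-1}$ have degrees $k-1$ and $k$, and both are $O(x^{-k})$. The operator $X$ contains only $\Lambda^{1-a},\dots,\Lambda^a$, and the coefficient of $\Lambda^a$ is $1$. Therefore
\begin{equation}
A=v^a+\cdots,\qquad B=-\rho v^{a-1}+\cdots,\qquad C=v^{a-1}+\cdots,\qquad \deg D\le a-1 .
\label{deg}
\end{equation}
The coefficient of $\Lambda^{a-j}$ in $X$ is $O(x^j)$. Hence $\mathcal A$ is regular at $x=0$, and
\begin{equation}
A|_{x=0}=v(v-1)\cdots(v-a+1).
\label{A0}
\end{equation}

The operator $x\partial_x+\rho_n\Lambda^{-1}$ commutes with $M$ and $X$. On $\mathcal E_v$ it acts as $x\partial_x-U(v)$, where
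$U(v)=\left(\begin{smallmatrix}0&-\rho\\ 1&m-v\end{smallmatrix}\right)$.
So $\dot{\mathcal A}=U(v-a)\mathcal A-\mathcal AU(v)$, that is,
\begin{equation}
\begin{aligned}
\dot A&=-B-\rho C,& \dot B&=\rho(A-D)+(v-m)B,\\
\dot C&=A-D+(a+m-v)C,\qquad& \dot D&=B+\rho C+aD .
\end{aligned}
\label{Lax}
\end{equation}

The cosmological constant enters through $\det\mathcal A$. To compute it, put
\[
e_n(v)=\frac{\Gamma(v+1)}{\Gamma(v-n+1)},\qquad \bar e_n(v)=\frac{x^n}{e_{n+1}(v)} .
\]
These are rational in $v$, and they satisfy
\[
(\Delta+\Lambda)e=ve,\quad \Lambda e(v)=v\,e(v-1),\qquad
(\Delta+x\Lambda^{-1})\bar e=v\bar e,\quad \Lambda\bar e(v)=\frac xv\,\bar e(v-1).
\]
The series $\varphi=We$ and $\bar\varphi=\bar W\bar e$ converge $x$-adically and lie in $\mathcal E_v$. We have $XW=W\Lambda^a$, and (\ref{string}) gives $X\bar W=\bar W\Lambda^aP(\Delta+x\Lambda^{-1})$. Thus
\[
X\varphi(v)=e_a(v)\,\varphi(v-a),\qquad
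X\bar\varphi(v)=\frac{x^aP(v)}{e_a(v)}\,\bar\varphi(v-a).
\]
The determinant $\varphi_0\bar\varphi_{-1}-\varphi_{-1}\bar\varphi_0$ equals $g_{-1}x^{-1}(1+O(x))$, and its leading term does not depend on $v$. It follows that $\det\mathcal A=x^aP(v)(1+O(x))$. On the other hand (\ref{Lax}) gives $x\partial_x\det\mathcal A=a\det\mathcal A$. Therefore
\begin{equation}
AD-BC=x^aP(v).
\label{det}
\end{equation}

It remains to count unknowns. Let $A_j,B_j,C_j,D_j$ be the coefficients of $v^{a-j}$, taken to be zero for $j>a$. The coefficients of $v^{a-1}$ in the equations for $\dot A$ and $\dot C$, together with (\ref{deg}) and (\ref{A0}), give
\begin{equation}
A_1=-\tfrac12a(a-1),\qquad \rho=-B_1,\qquad m=C_2+D_1-A_1-a .
\label{close}
\end{equation}
The polynomials $A$ and $C$ are coprime. Indeed, by (\ref{det}) a common root would be a root of $P$. It would then be independent of $x$ and not an integer, which contradicts (\ref{A0}). So (\ref{det}) is a nonsingular linear system for the $2a$ coefficients of $B$ and $D$, and it determines them rationally in terms of $A$, $C$, $x$ and $z$.

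Finally, the coefficients of $v^{2a-1}$ and $v^{2a-2}$ in (\ref{det}) show that $D_1$ and $D_2+\rho$ are constant multiples of $x^a$. By (\ref{Lax}), $\dot A_2=aD_2-\dot D_2=\dot\rho-a\rho$. Integrating from $x=0$,
\begin{equation}
A_2-A_2|_{x=0}=\dot\sigma-a\sigma=\rho-a\sigma .
\label{sig}
\end{equation}
We have obtained the following form of the string equation.

\begin{proposition}
For $\beta=a/b>1/2$, equations (\ref{Lax}), (\ref{det}) and (\ref{close}) give a closed first order system for the $2a-2$ functions $A_2,\dots,A_a,C_2,\dots,C_a$. Its right-hand sides, and $\sigma$ itself, are rational in these functions, $x$ and $z$. Consequently $\sigma$ satisfies a nonzero equation of order at most $2a-2$, polynomial in $z,x,\sigma,\dot\sigma,\dots$.
\end{proposition}

The last assertion holds because $\sigma,\dots,\sigma^{(2a-2)}$ lie in a field of transcendence degree at most $2a-2$ over $\C(z,x)$.

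\section{Order of the string equation}

The $c=1$ partition function is one particular solution of this system, so it might satisfy a simpler equation. We exclude this in two steps. First, any equation it satisfies must hold on the whole torus of Proposition 1. Second, the limits at infinity of that torus are dense in a family with $2a-2$ parameters.

\begin{lemma}
If $\beta$ is irrational, the functions $r_n(z)$, $n\in\Z$, are algebraically independent over $\C(z)$. If $\beta=a/b$, the same is true of $r_0,\dots,r_{a-2}$.
\end{lemma}

\noindent\emph{Proof.}
We have $r_n(z+1)/r_n(z)=(z+c_n)/(z+c_{n-1})$, and in both cases the $c_n$ that occur are distinct modulo $\Z$. Suppose there is a linear relation over $\C(z)$ among distinct Laurent monomials in these $r_n$. Take a shortest one, divided so that one of its terms is $1$. Subtracting its shift by $z\to z+1$ gives a shorter relation, which must be trivial. So every term is periodic. Thus for some nontrivial monomial $\prod r_n^{k_n}$ and some nonzero rational $f$,
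\[
\prod_n(z+c_n)^{k_n-k_{n+1}}=\frac{f(z)}{f(z+1)} .
\]
On the right, the orders of the zeros and poles in each class modulo $\Z$ sum to zero. Hence $k_n=k_{n+1}$ for all $n$. Only finitely many $k_n$ are nonzero, so all of them vanish, a contradiction. \hfill$\Box$

\begin{lemma}
Let $\F$ be a field of characteristic zero, let $\tilde g_n\in\F^\times$, and let $a\ge1$. Define $Z(x;\eta)$ by (\ref{Z}) with $\tilde g_n\eta_n$ in place of $g_n$, where $\eta_0,\dots,\eta_{a-1}$ are indeterminates and $\eta_{n+a}=\eta_n$. Suppose that $\sigma=\dot Z/Z$ satisfies
\[
Q(x,\sigma,\dot\sigma,\dots,\sigma^{(d)})=0
\]
for a nonzero polynomial $Q$ over $\F$. Then $d\ge2a-2$.
\end{lemma}

\noindent\emph{Proof.}
A diagram $Y$ carries the factor $\eta^k=\prod_{j=0}^{a-1}\eta_j^{k_j}$. Here $k_j$ is the excess of the set $\{Y_i-i\}$ over the set $\{-i\}$ in the residue class $j$ modulo $a$. Every $k\in\Z^a$ with $\sum k_j=0$ occurs. For given $k$ there is a unique smallest diagram, the $a$-core \cite{Mac}, obtained by filling each residue class from below without gaps. Its size is
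\[
E(k)=\sum_{j=0}^{a-1}\Big(\frac a2k_j^2+jk_j\Big).
\]
Therefore
\begin{equation}
Z(x;\eta)=\sum_{\sum k_j=0}\eta^kx^{E(k)}\big(\gamma_k+O(x)\big),\qquad\gamma_k\in\F^\times .
\label{cores}
\end{equation}

Fix $l\in\Z^a$ with $\sum l_j=-1$, and substitute
\[
x\to\epsilon x,\qquad \eta_j\to u_j\,\epsilon^{-al_j-j},
\]
with indeterminates $u_j$. The monomial $\eta^kx^{E(k)}$ acquires the power $\frac a2(|k-l|^2-|l|^2)$ of $\epsilon$. Only finitely many diagrams contribute below any given power of $\epsilon$. So the substitution is allowed in any polynomial identity among $x,Z,\dot Z,\dots$, and in particular in $Q=0$ multiplied by a power of $Z$.

Since $\sum(k_j-l_j)=1$, the lowest power occurs exactly when $k-l$ is one of the $a$ standard basis vectors. Up to a factor independent of $x$, the leading term of $Z$ is thus
\begin{equation}
\sum_{j=0}^{a-1}\omega_jx^{E_j},\qquad E_j=E(l)+\frac a2+al_j+j,\qquad \sum_j\omega_j=1 .
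\label{limit}
\end{equation}
Each ratio $\omega_j/\omega_0$ is a nonzero constant times $u_j/u_0$, so these ratios are independent variables.

Divide $Q$ by a power of $x$ so that $Q_0=Q|_{x=0}$ is nonzero. Letting $\epsilon\to0$, we see that the logarithmic derivative of (\ref{limit}) satisfies $Q_0=0$. At $x=1$ this reads
\begin{equation}
Q_0(\kappa_1,\dots,\kappa_{d+1})=0,
\label{cum}
\end{equation}
where $\kappa_i$ are the cumulants of the distribution with weights $\omega_j$ at the points $E_j$. The polynomial $Q_0$ does not depend on $l$. The left side of (\ref{cum}) is a polynomial in $(\omega,l)$, and it vanishes for every integer $l$ with $\sum l_j=-1$. It therefore vanishes on the whole affine space $V=\{\sum\omega_j=1,\ \sum l_j=-1\}$, which has dimension $2a-2$.

On the function field $\F(V)$, the derivation given by $\delta\omega_j=\omega_j(E_j-\kappa_1)$ and $\delta l_j=0$ satisfies $\delta\kappa_i=\kappa_{i+1}$. By (\ref{cum}) there is an $s\le d$ such that $\kappa_{s+1}$ is algebraic over $\F(\kappa_1,\dots,\kappa_s)$. Applying $\delta$ repeatedly to its minimal equation shows that all the cumulants, and hence all the moments, are algebraic over that field.

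The $a\times a$ Hankel determinant of the moments is $\prod_j\omega_j\prod_{i<j}(E_i-E_j)^2\neq0$. So the moments determine the monic polynomial with roots $E_j$ by linear equations. The $E_j$ and the moments then determine the $\omega_j$, and the differences $E_j-E_i=a(l_j-l_i)+j-i$ determine $l$. Thus $\F(V)$ is algebraic over $\F(\kappa_1,\dots,\kappa_s)$, and $2a-2\le s\le d$. \hfill$\Box$

\medskip

Now let $\beta=a/b$, and suppose that $\sigma$ satisfies a nonzero equation of order $d$ with coefficients polynomial in $x$ and $z$. The relations $r_nr_{n-1}\cdots r_{n-a+1}=P(n)$ put every $r_n$ in $\C(z)[r_0^{\pm1},\dots,r_{a-2}^{\pm1}]$. By Lemma 1 this is a ring of Laurent polynomials in independent variables. The substitution $r_n\to r_n\eta_n/\eta_{n-1}$ with $a$-periodic $\eta$ respects the relations, so it is a $\C(z)$-algebra homomorphism. Applying it to each Taylor coefficient of the equation, we find that the equation holds for $Z(x;\eta)$. Lemma 2, over the field of meromorphic functions of $z$, gives $d\ge2a-2$.

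Let $\beta$ be irrational. By Lemma 1, a nonzero polynomial over $\Q$ in the $r_n$ is a nonzero meromorphic function of $z$. There are countably many such polynomials. So for $z$ outside a countable set, $z$ is admissible and the numbers $r_n(z)$ are algebraically independent over $\Q$. Fix such a $z$, and suppose that $\sigma$ satisfies an algebraic differential equation over $\C(x)$.

This equation involves finitely many complex numbers, so $\Q(\sigma,\dot\sigma,\dots)$ has finite transcendence degree over $\Q$. Hence $\sigma$ also satisfies a nonzero equation over $\Q$, of some order $d$. The Taylor coefficients of that equation are polynomials over $\Q$ in the $r_n$, and so they vanish identically in the $r_n$. We may then put $r_n=\eta_n/\eta_{n-1}$ with any period $a$. Lemma 2 gives $d\ge2a-2$ for every $a$, which is absurd.

For the same $z$, suppose that $\mathcal C_{p,q}$ had finite transcendence degree. Then the $\partial_{t_1}^k\log\tau_0$ would satisfy a polynomial relation with constant coefficients. Its restriction to the $(1,1)$ background would be an algebraic differential equation for $\sigma$, which we have just excluded. Together with Proposition 2, this proves:

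\begin{theorem}
\mbox{}
\begin{enumerate}
\item[(i)] For $\beta=a/b>1/2$, the least order $d$ of a nonzero polynomial equation
$Q(z,x,\sigma,\dot\sigma,\dots,\sigma^{(d)})=0$ is exactly $2a-2$. The bound $d\ge 2a-2$ holds at every rational radius.
\item[(ii)] For irrational $\beta$ and all $z$ outside a countable set, $\sigma$ satisfies no algebraic differential equation over $\C(x)$, and $\mathcal C_{p,q}$ has infinite transcendence degree over $\C$ for all $p,q\ge1$.
\end{enumerate}
\end{theorem}

\section{Painlev\'e equations}

In the relevant range the string equation has order two only for $a=2$ and $b=1$ or $3$. For these cases put $w=v-\frac12$, so that
\[
x^2P=x^2\prod_{j=1}^b\Big(z+\frac b2w+\frac{b+1}2-j\Big)=:\pi_3w^3+\pi_2w^2+\pi_1w+\pi_0 .
\]
By (\ref{deg}), (\ref{A0}), (\ref{close}) and (\ref{sig}),
\[
A=w^2+K,\qquad K=\dot\sigma-2\sigma-\tfrac14,\qquad B=-\rho w+\tilde B,\qquad C=w+\tilde C .
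\]
Equation (\ref{det}) gives $D=\pi_3w+\pi_2-\rho$ and
\[
\rho\tilde C-\tilde B=\pi_1-\pi_3K,\qquad -\tilde B\tilde C=\pi_0-(\pi_2-\rho)K .
\]
The first equation of (\ref{Lax}) is $\dot K=-\tilde B-\rho\tilde C$. Squaring it and using $\rho=\dot\sigma$, we get
\begin{equation}
\dot K^2=(\pi_1-\pi_3K)^2-4\dot\sigma\,(\pi_0-\pi_2K+\dot\sigma K).
\label{second}
\end{equation}
Insert $\sigma=\sum_{n\ge1}\sigma_nx^n$ with $\sigma_1=r_0$. For $n\ge2$ the coefficient of $x^{n+1}$ expresses $2r_0n(n-1)\sigma_n$ through the earlier coefficients, so the power series solution is unique. For example $n=2$ gives $\sigma_2=\frac12(P(0)+P(1))-r_0^2$, in agreement with (\ref{Z}).

Let $T$ be a constant multiple of $x^2$, and let a prime denote $d/dT$. Put $u=\frac12\sigma+\frac1{16}$ and $J=u-Tu'$. Then
\[
\dot\sigma=4Tu',\qquad K=-4J,\qquad \dot K=8T^2u''.
\]
For $b=1$ take $T=x^2/16$. Then $(\pi_3,\pi_2,\pi_1,\pi_0)=(0,0,8T,16zT)$, and (\ref{second}) becomes (\ref{PIII}) below. For $b=3$ take $T=27x^2/16$. Then
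\[
(\pi_3,\pi_2,\pi_1,\pi_0)=\Big(2T,\ 4zT,\ \tfrac89(3z^2-1)T,\ \tfrac{16}{27}(z^3-z)T\Big),
\]
and (\ref{second}) becomes
\[
(Tu'')^2=\Big(J+\frac{3z^2-1}9\Big)^2-4u'\Big(\frac{z^3-z}{27}+(z-u')J\Big).
\]
Setting $S=u+(3z^2-1)/9$ and completing the square gives (\ref{PV}).

\begin{theorem}
Let $z$ be admissible.
\begin{enumerate}
\item[(i)] At $\beta=2$, with $T=x^2/16$, the function $S=T\frac{d}{dT}\log Z+\frac1{16}$ satisfies
\begin{equation}
(TS'')^2=4S'^2(S-TS')-4zS'+1 .
\label{PIII}
\end{equation}
\item[(ii)] At $\beta=2/3$, with $T=27x^2/16$, the function $S=T\frac{d}{dT}\log Z+\frac{z^2}3-\frac7{144}$ satisfies
\begin{equation}
(TS'')^2=\big(S-TS'+2S'^2-2zS'\big)^2-4S'\prod_{j=-1}^{1}\Big(S'-\frac{2z+j}3\Big).
\label{PV}
\end{equation}
\end{enumerate}
In each case $Z$ is the only power series of the form $1+r_0x+O(x^2)$ with this property, where $r_0=\Gamma(z+\frac34)/\Gamma(z+\frac14)$ in (i) and $r_0=\Gamma(z+\frac54)/\Gamma(z-\frac14)$ in (ii).
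\end{theorem}

Equation (\ref{PIII}) is the $\sigma$-form of Painlev\'e III$(D_7)$, as listed in \cite{GIL}. Equation (\ref{PV}) is the $\sigma$-form of Painlev\'e V \cite{JM},
\[
(TS'')^2=\Big(S-TS'+2S'^2+S'\sum_{i=0}^3\nu_i\Big)^2-4\prod_{i=0}^3(S'+\nu_i),
\]
with $\nu=\big(0,-\frac{2z-1}3,-\frac{2z}3,-\frac{2z+1}3\big)$.

By T-duality, $\beta=2/3$ is the vortex-perturbed theory at radius $R=3/2$. Its genus expansion, continued to zero cosmological constant, is the black hole partition function of \cite{KKK}. We take from that paper the existence of the expansion and its sphere term, which in our normalization read as follows. After $z\to z/\hbar$ and $T\to T/\hbar$ one has $\log Z\sim\sum_{h\ge0}\hbar^{2h-2}\mathcal F_h$, order by order in $x$, and
\[
\ddot{\mathcal F}_0=xy^3,\qquad z=y(y-y_0),\qquad y_0=\tfrac98x .
\]
The black hole is the point $y=y_0$.

Write $S\sim\sum_h\hbar^{2h-2}S_h$ and $N=S_0-TS_0'+2S_0'^2-2zS_0'$. Then
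\[
S_0'=\frac{y^3}{6y_0},\qquad S_0'-\frac{2z}3=\frac{y(y-2y_0)^2}{6y_0}.
\]
The leading order of (\ref{PV}) is $N^2=4S_0'(S_0'-2z/3)^3$. Hence $N=\pm y^3(y-2y_0)^3/(18y_0^2)$, and $S_0$ is a homogeneous rational function of $x$ and $y$.

Differentiate the leading order equation in $T$ and divide by $S_0''$, which is not identically zero. The result says that the coefficient of $S_h'$ in the genus $h$ equation vanishes. That equation therefore expresses $2NS_h$ as a polynomial in $T$, $z$, the lower $S_i$ and their derivatives. At $y=y_0$ both $N$ and $\partial z/\partial y$ are nonzero. By induction every $S_h$ is rational in $x,y$ and regular there, and its value there is $s_hT^{2-2h}$ for a number $s_h$. Since $S_0'=T/8$ at this point, $s_0=1/16$.

It follows that $S=\sum_hs_hT^{2-2h}$ is a formal solution of (\ref{PV}) at $z=0$:
\[
(TS'')^2=(S-TS')^2+4(S-TS')S'^2+\tfrac49S'^2 .
\]
The coefficients of $T^2$ and $T^0$ give $s_1$ and $s_2$. Differentiating and dividing by $2S''$, we get
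\[
T(TS'')'=(4S'-T)(S-TS')-2TS'^2+\tfrac49S',
\]
and the coefficient of $T^{3-2h}$ gives $s_h$ for $h\ge3$.

\begin{corollary}
The black hole coefficients are $s_0=\frac1{16}$, $s_1=-\frac5{36}$, $s_2=\frac{25}{81}$, and for $h\ge3$
\[
s_h=-4\Big((2h-3)^2-\frac49\Big)s_{h-1}
+8\sum_{i=1}^{h-1}\Big(1+\frac{6(i-1)(h-i-1)}{h-2}\Big)s_is_{h-i}.
\]
Up to a constant, the free energy is
\[
\mathcal F=\frac{T^2}{32}-\frac{13}{144}\log T-\frac{25}{162\,T^2}
+\frac{2050}{729\,T^4}-\frac{1238800}{6561\,T^6}+\cdots,
\]
with genus $h$ term $s_hT^{2-2h}/(2-2h)$ for $h\ge2$.
\end{corollary}

The coefficient $13/144$ equals $(R+R^{-1})/24$ at $R=3/2$. This is the torus result of \cite{KKK}, which we did not use as input.

\section{Comment}

The decomposition (\ref{cores}) of a sum over diagrams with a periodic weight is the one by which Nekrasov and Okounkov \cite{NO} obtain dual partition functions of gauge theories. In that language (\ref{det}) describes an $SU(a)$ theory with $b$ flavours of equally spaced masses, and the condition $\beta>1/2$ is asymptotic freedom, $b<2a$. Gamayun, Iorgov and Lisovyy \cite{GIL} related $SU(2)$ with one and three flavours to Painlev\'e III$(D_7)$ and V. Once this dictionary with the $c=1$ string is noticed, their series offer another route to Theorem 3. We have not seen the dictionary in the literature, and our proofs do not depend on it.

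The order in Theorem 2(i) refers to equations whose coefficients are polynomial in the cosmological constant. We do not exclude a drop in the order at special values of $z$. For rational $\beta\le1/2$ and for higher $(p,q)$ we have proved finiteness, but we have not found the minimal size of the system. Finally, Theorem 1(ii) holds for every admissible $z$, and we do not know whether the same is true of Theorem 2(ii).

\end{document}
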